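\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\Mod}{\mbox{-}\mathrm{Mod}}
\newcommand{\fmod}{\mbox{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
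\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Inj}{Inj}

\begin{document}
\title[Balanced Pairs of Arbitrary Dimension]{Homotopy Equivalences for Balanced Pairs of Arbitrary Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.-W. Chen proved that the two halves of an admissible balanced pair of finite dimension have equivalent homotopy categories. For an arbitrary balanced pair in an arbitrary abelian category, we determine exactly when his functor exists and is an equivalence. For finitely generated modules over an Artin algebra, we show that a different functor gives an equivalence for every balanced pair, with no further hypothesis. This last statement fails for Hom-finite abelian categories in general, and it fails for the category of all modules over a hereditary finite dimensional algebra.
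\end{abstract}

\maketitle

\section{Introduction and Main Results}

Throughout, $\A$ is an abelian category, and its subcategories are full, additive and closed under direct summands. We write $\K(\X)$ for the homotopy category of unbounded complexes with terms in $\X$, and we view objects as complexes concentrated in degree zero. For complexes $M$ and $N$, the relation $M\perp N$ means that the total Hom complex $\Hom^\bullet(M,N)$ is acyclic. Orthogonal classes are taken in $\K(\A)$ with respect to this relation.

A pair $(\X,\Y)$ of subcategories is \emph{balanced} if $\X$ is contravariantly finite, $\Y$ is covariantly finite, and $\X^\perp=\lp\Y$; see \cite[Definition 1.1 and Proposition 2.2]{Chen}. The complexes in $\X^\perp$ are called \emph{$*$-acyclic}, and a chain map with $*$-acyclic cone is a \emph{$*$-quasi-isomorphism}. Each object $M$ has an \emph{$\X$-resolution} and a \emph{$\Y$-coresolution}, that is, $*$-acyclic complexes
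\[\cdots\to X^{-1}\to X^0\to M\to 0,\qquad 0\to M\to Y^0\to Y^1\to\cdots\]
with $X^i\in\X$ and $Y^i\in\Y$. Their least possible lengths are the \emph{resolution dimension} and the \emph{coresolution dimension} of $M$. The pair is \emph{of finite dimension} if these are bounded on $\A$, and \emph{admissible} if right $\X$-approximations are epic. We call it \emph{Gorenstein} if the coresolution dimension is bounded on $\X$ and the resolution dimension is bounded on $\Y$.

Chen's main theorem \cite[Theorem A]{Chen} gives a triangle-equivalence $\K(\X)\simeq\K(\Y)$ for each admissible balanced pair of finite dimension. His equivalence is of the following kind.

\begin{defn}
A triangle-equivalence $F\colon\K(\X)\to\K(\Y)$ is \emph{canonical} if there are $*$-quasi-isomorphisms $\theta_X\colon X\to FX$ which form a morphism of triangle functors $\K(\X)\to\K(\A)$.
\end{defn}

Finite dimension is not necessary for the existence of such an equivalence. The pure projective and pure injective modules always give one, by \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St}. Wang and Estrada \cite{WE} extended Chen's application to Gorenstein projective and Gorenstein injective modules to rings of finite Gorenstein weak global dimension. For general pairs, Hu, Ren, Yang and You \cite{HRYY} obtain an equivalence when $\A$ is complete and cocomplete, the pair is admissible, and $\K(\X)^\perp=\lp\K(\Y)$. Li, Wang and Huang \cite{LWH} compare the bounded homotopy categories under Gorenstein conditions. Yang and Fu \cite{YF} extend Chen's theorem to $Q$-shaped diagrams, keeping the finite dimension hypothesis.

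Our first result replaces the sufficient conditions of \cite{Chen} and \cite{HRYY} by a necessary and sufficient one. Let $\K_*(\X)$ and $\K_*(\Y)$ consist of the $*$-acyclic complexes in $\K(\X)$ and $\K(\Y)$. Put
\[\W_\X=\A\cap\K_*(\X)^\perp,\qquad \W_\Y=\A\cap\lp\K_*(\Y),\]
and consider the following conditions.
\begin{enumerate}
\item[(G1)] $\W_\X=\W_\Y$. This subcategory is then denoted by $\W$.
\item[(G2)] For each object $M$ there are $P\in\K_*(\X)$, $I\in\K_*(\Y)$, objects $W,W'\in\W$, and $*$-acyclic complexes
\[0\to W\to\Coker d_P^{-1}\to M\to 0,\qquad 0\to M\to\Ker d_I^0\to W'\to 0.\]
\item[(G3)] For each $M\in\K(\W)$ there are $*$-quasi-isomorphisms $X\to M\to Y$ with $X\in\K(\X)$ and $Y\in\K(\Y)$.
\end{enumerate}
The first two are a relative form of Beligiannis's virtually Gorenstein condition \cite{Bel}, with acyclic complexes in place of totally acyclic ones.

\begin{thmA}
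Let $(\X,\Y)$ be any balanced pair in any abelian category $\A$. A canonical equivalence $\K(\X)\to\K(\Y)$ exists if and only if {\rm (G1)--(G3)} hold, and it is then unique up to isomorphism. Moreover:
\begin{enumerate}
\item it exists if the pair is Gorenstein, and the converse holds if $\X$ and $\Y$ are Krull--Schmidt categories;
\item if $\A$ has countable products and coproducts, then {\rm (G3)} may be omitted;
\item if the inclusion $\K(\X)\to\K(\A)$ has a right adjoint and the inclusion $\K(\Y)\to\K(\A)$ has a left adjoint, then {\rm (G2)} and {\rm (G3)} may be omitted.
\end{enumerate}
\end{thmA}

Part (1) contains Chen's theorem, without admissibility. The theorem of \cite{HRYY} falls under the case $\W=\A$ of part (2); see Remark \ref{rem:compare}.

The conclusion of Chen's theorem does not require the equivalence to be canonical, so one may ask whether it holds for every balanced pair. For Artin algebras it does, although by Theorem A(1) the equivalence cannot be canonical unless the pair is Gorenstein. We write $\Lambda\Mod$ and $\Lambda\fmod$ for the categories of all and of finitely presented left modules. Further, $\add\Sc$ and $\Add\Sc$ consist of the summands of finite and of arbitrary direct sums of objects in $\Sc$.

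\begin{thmB}
Let $(\X,\Y)$ be a balanced pair in $\A$. There is a triangle-equivalence $\K(\X)\simeq\K(\Y)$ in each of the following cases.
\begin{enumerate}
\item $\A=\Lambda\fmod$ for an Artin algebra $\Lambda$, or more generally $\A$ is a dualizing variety. Here one autoequivalence of $\K(\A)$ restricts to the required equivalence for all balanced pairs at once.
\item $\A=\Lambda\Mod$ for an Artin algebra $\Lambda$, and $\X=\Add\Sc$ for a functorially finite subcategory $\Sc$ of $\Lambda\fmod$.
\item $\A=\Lambda\Mod$ for a module-finite algebra $\Lambda$ over a commutative noetherian ring with a dualizing complex, and $\X=\Add M$ for a finitely generated module $M$.
\end{enumerate}
\end{thmB}

When $\X=\add G$ for a generator $G$ of $\Lambda\fmod$, the bounded form of (1) is implicit in the relative cotilting theory of Auslander and Solberg \cite{ASo}. On bounded complexes, the autoequivalence in (1) is the Serre functor studied in \cite{BJ,OPS}. Parts (2) and (3) rest on a reduction to the theorems of \v{S}\v{t}ov\'{\i}\v{c}ek \cite{St} and of Iyengar and Krause \cite{IK}.

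Our last result shows that the unconditional statement is false in general, even close to the setting of Theorem B.

\begin{thmC}
There are admissible balanced pairs $(\X,\Y)$ of each of the following kinds for which no triangle-equivalence $\K(\X)\simeq\K(\Y)$ exists.
\begin{enumerate}
\item $\X$ and $\Y$ are the projective and the injective objects of a Hom-finite abelian category with enough of both.
\item $\A=\Lambda\Mod$, where $\Lambda$ is the Kronecker algebra with three arrows over an infinite field, and $\X=\Add\Sc$ with $\Sc\subseteq\Lambda\fmod$.
\end{enumerate}
\end{thmC}

We do not give a criterion for the existence of a non-canonical equivalence in an arbitrary abelian category.

Some conventions will be used below. The brutal truncations of a complex are written $M^{\geq n}$, $M^{<n}$, and so on. A complex is \emph{minimal} if its differentials lie in the radical of the category. Over a Krull--Schmidt category every complex is homotopy equivalent to a minimal one: split off the invertible blocks of the even differentials, and then those of the odd ones. If a minimal complex $M$ is a summand of $N$ in the homotopy category, then each $M^n$ is a summand of $N^n$, because an endomorphism of $M$ homotopic to the identity is invertible.

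\section{Totalization and Linked Pairs}

This section contains the formal tools, which work in any additive category $\mathfrak a$. We use the following fact repeatedly.
\begin{quote}
$(\dagger)$ A complex of abelian groups is acyclic if it has a descending filtration by subcomplexes which is exhaustive and complete in each degree and has acyclic successive quotients.
\end{quote}
Indeed, a cocycle can be pushed down the filtration by coboundaries, and the corrections converge.

\begin{lem}\label{lem:bounded}
Let $M$ and $N$ be complexes. Then $M\perp N$ in each of these cases:
\begin{enumerate}
\item $M\perp N^n$ for all $n$, and $M$ or $N$ is bounded below;
\item $M^n\perp N$ for all $n$, and $M$ or $N$ is bounded above.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $(\dagger)$ to the subcomplexes $\Hom^\bullet(M,N^{\geq p})$. Part (2) is dual.
\end{proof}

The next construction goes back to Rickard \cite{Ric} and is also used in \cite[Section 3]{Chen}. What we need is the orthogonality of its cone.

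\begin{lem}\label{lem:tot}
Let $\V\subseteq\mathfrak a$ be an additive subcategory and $M$ a complex. For each $n$, let
\[C_n=(0\to M^n\xrightarrow{\varepsilon}V^{n,0}\to V^{n,1}\to\cdots)\]
be a complex in $\lp\V$ with all $V^{n,j}\in\V$. Assume that either
\begin{enumerate}
\item[(a)] $C_n=0$ for $n\ll0$, or
\item[(b)] there is an $r$ such that $V^{n,j}=0$ for all $n$ and all $j>r$.
\end{enumerate}
Then there is a chain map $\varepsilon\colon M\to V$, with $V^m=\bigoplus_{n+j=m}V^{n,j}$, whose cone $C$ has the following properties for all complexes $I$ and $P$.
\begin{enumerate}
\item If $C_n\perp I^m$ for all $m,n$, then $C\perp I$. In particular, $C\in\lp\K(\V)$.
\item In case {\rm (a)}, if $P\perp C_n$ for all $n$, then $P\perp C$. In case {\rm (b)}, if $P^m\perp C_n$ for all $m,n$, then $P\perp C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $V_n$ be the complex $V^{n,\bullet}$ with $V^{n,j}$ placed in degree $n+j$, and call its differential $d_0$. By Lemma \ref{lem:bounded}, composition with $\varepsilon$ is a quasi-isomorphism
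\[\Hom^\bullet(V_n,V_{n+l})\longrightarrow\Hom^\bullet(M^n[-n],V_{n+l}).\]
The target vanishes in degrees less than $l$.

We construct maps $d_l\colon V_n\to V_{n+l}$ of degree one with $\sum_{i=0}^l d_id_{l-i}=0$. Take for $d_1$ a cocycle with $d_1\varepsilon=\varepsilon d_M$. Let $l\geq2$, and suppose that the $d_i$ with $i<l$ are constructed. Then $o_l=\sum_{0<i<l}d_id_{l-i}$ is a cocycle of degree two, because $d_0+\cdots+d_{l-1}$ commutes with its own square. It is a coboundary: for $l=2$ since $o_2\varepsilon=\varepsilon d_M^2=0$, and for $l>2$ by degree. So we may choose $d_l$ with $d_0d_l+d_ld_0=-o_l$.

As $d_l$ maps $V^{n,j}$ to $V^{n+l,j+1-l}$, the sum $\sum d_l$ is finite on each summand. It is a differential on $V$, and $\varepsilon$ is a chain map. The summands with first index at least $n$ form a subcomplex of $C$. This filtration is split and finite in each degree, and its quotients are shifts of the $C_n$.

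In case (a), the filtration gives $C\perp I^m$. Since $C$ is bounded below, (1) follows from Lemma \ref{lem:bounded}. For (2), apply $(\dagger)$ to the induced filtration of $\Hom^\bullet(P,C)$.

In case (b), filter $\Hom^\bullet(C,I)$ by giving the maps from $C_n$ to $I^m$ the weight $m-n$. The $C_n$ have uniformly bounded length, so only finitely many weights occur in each degree. The quotients are products of shifts of the complexes $\Hom^\bullet(C_n,I^m)$, and $(\dagger)$ gives (1). For (2), give the maps from $P^m$ to $C_n$ the weight $n-m$ and argue in the same way.
\end{proof}

\begin{defn}
Let $\U,\V\subseteq\mathfrak a$ be additive subcategories. A \emph{link} is a chain map $U\to V$, with $U\in\K(\U)$ and $V\in\K(\V)$, whose cone lies in $\K(\U)^\perp\cap\lp\K(\V)$. The pair $(\U,\V)$ is \emph{linked} if every complex in $\K(\U)$ is the source of a link and every complex in $\K(\V)$ is the target of one.
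\end{defn}

A link is a universal map from $U$ to $\K(\V)$, and also a universal map from $\K(\U)$ to $V$. So each end determines the other up to isomorphism. For projective and injective modules, the two orthogonals above are the contraacyclic and coacyclic complexes of Becker \cite{Bec}.

\begin{lem}\label{lem:linked}
If $(\U,\V)$ is linked, there are a triangle-equivalence $F\colon\K(\U)\to\K(\V)$ and links $U\to FU$ which form a morphism of triangle functors.
\end{lem}

\begin{proof}
Put $\N=\K(\U)^\perp\cap\lp\K(\V)$, a thick subcategory. The functor $\K(\mathfrak a)\to\K(\mathfrak a)/\N$ is bijective on morphisms starting in $\lp\N$ or ending in $\N^\perp$. It therefore embeds both $\K(\U)$ and $\K(\V)$, and the links show that the essential images agree. This gives $F$ and an isomorphism of triangle functors $U\to FU$ in the quotient. The isomorphism lifts uniquely to $\K(\mathfrak a)$, and the lifted maps have cones in $\N$.
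\end{proof}

The following is an additive form of the argument for Gorenstein rings in \cite[Section 3.9]{Pos}.

\begin{prop}\label{prop:finite}
Suppose that there is an $r$ such that all $U\in\U$ and $V\in\V$ fit into complexes
\[0\to U\to V^0\to\cdots\to V^r\to0,\qquad 0\to U^{-r}\to\cdots\to U^0\to V\to0\]
which lie in $\U^\perp\cap\lp\V$ and have $V^j\in\V$ and $U^j\in\U$. Then $(\U,\V)$ is linked.
\end{prop}

\begin{proof}
Apply case (b) of Lemma \ref{lem:tot} and its dual.
\end{proof}

\section{Proof of Theorem A}

We now fix a balanced pair $(\X,\Y)$ in $\A$. Note that $\Y\subseteq\W_\X$ and $\X\subseteq\W_\Y$. Lemma \ref{lem:bounded} gives the following facts and their duals.
\begin{itemize}
\item A bounded below $*$-acyclic complex lies in $\lp\K(\Y)$.
\item A bounded below complex in $\K(\Y)$ is right orthogonal to all $*$-acyclic complexes.
\item A bounded below complex with terms in $\W_\X$ lies in $\K_*(\X)^\perp$.
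\end{itemize}
By Lemma \ref{lem:tot}, each bounded below complex $M$ has a map $M\to\bi M$, with cone in $\lp\K(\Y)$, to a bounded below complex in $\K(\Y)$. Dually we have $\bp M\to M$ for $M$ bounded above. For an object $M$, these are a coresolution and a resolution.

\begin{prop}\label{prop:canonical}
A canonical equivalence $(F,\theta)$ exists if and only if $(\X,\Y)$ is linked. In that case every $\theta_X$ is a link, so $F$ is unique up to isomorphism.
\end{prop}

\begin{proof}
Links are $*$-quasi-isomorphisms, so the ``if'' part is Lemma \ref{lem:linked}. Conversely, let $(F,\theta)$ be canonical. Then $F$ restricts to an equivalence $\K_*(\X)\simeq\K_*(\Y)$. By naturality, $F$ identifies the two maps
\[\Hom(X,X')\xrightarrow{\ \theta_{X'}\circ-\ }\Hom(X,FX')\xleftarrow{\ -\circ\theta_X\ }\Hom(FX,FX')\]
of morphism groups in $\K(\A)$. Thus one is bijective exactly when the other is. Hence it suffices to prove that $\Cone(\theta_X)\in\lp\K(\Y)$ for all $X$. The complexes $X$ with this property form a triangulated subcategory, so we may assume that $X$ is bounded on one side.

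If $X$ is bounded above, the first map is bijective for all $X'$, since $\Cone(\theta_{X'})$ is $*$-acyclic. This settles that case. In particular, for an object $X_0\in\X$ we get $FX_0\cong\bi X_0\in\K_*(\Y)^\perp$, and hence $X_0\in\K_*(\X)^\perp$. So $\X\subseteq\W_\X$.

If $X$ is bounded below, it follows that $X\in\K_*(\X)^\perp$, and so $FX\in\K_*(\Y)^\perp$. The map $\theta_X$ factors through a $*$-quasi-isomorphism $\bi X\to FX$. The cone of the latter lies in $\K_*(\Y)\cap\K_*(\Y)^\perp=0$. Thus $\theta_X$ is isomorphic to $X\to\bi X$, as required.
\end{proof}

The next two lemmas pass between complexes and objects.

\begin{lem}\label{lem:cycle}
Let $N$ be a $*$-acyclic complex and $Z=\Ker d_N^0$.
\begin{enumerate}
\item If $N$ has terms in $\W_\Y$, the cone of $Z\to N$ lies in $\lp\K_*(\Y)$.
\item If $N$ has terms in $\W_\X$, the cone of the map $N\to Z[1]$ induced by $d_N^{-1}$ lies in $\K_*(\X)^\perp$.
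\end{enumerate}
\end{lem}

\begin{proof}
The maps $Z\to N^{\geq0}$ and $N^{<0}\to Z[1]$ are $*$-quasi-isomorphisms, since $\Hom_\A(X,-)$ is left exact. The cone in (1) is an extension of $N^{<0}$ and the bounded below $*$-acyclic complex $\Cone(Z\to N^{\geq0})$. The cone in (2) is an extension of $N^{\geq0}[1]$ and the bounded above $*$-acyclic complex $\Cone(N^{<0}\to Z[1])$. Now use the facts listed above.
\end{proof}

\begin{lem}\label{lem:approx}
Assume {\rm (G1)}. An object $M$ admits the second complex in {\rm (G2)} if and only if there is a chain map $M\to I$ with $I\in\K_*(\Y)$ and cone in $\lp\K_*(\Y)$. The dual statement holds for the first complex.
\end{lem}

\begin{proof}
A chain map $M\to I$ amounts to a morphism $u\colon M\to Z=\Ker d_I^0$. Since $\Y\subseteq\W$, Lemma \ref{lem:cycle} shows that its cone lies in $\lp\K_*(\Y)$ if and only if $\Cone(u)$ does.

After adding a contractible complex to $I$, we may assume that one component of $u$ is a left $\Y$-approximation. Then $0\to M\to Z\to\Coker u\to0$ is $*$-acyclic. Finally, any $*$-acyclic complex $0\to M\xrightarrow{u}Z\to W'\to0$ is sent by $\Hom^\bullet(-,I')$ to a short exact sequence of complexes, for each $I'\in\K(\Y)$. So $W'\in\W$ if and only if $\Cone(u)\in\lp\K_*(\Y)$.
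\end{proof}

\begin{thm}\label{thm:criterion}
The pair $(\X,\Y)$ is linked if and only if {\rm (G1)--(G3)} hold.
\end{thm}

\begin{proof}
Suppose that the pair is linked. Let $M$ be an object, and choose a link $\bp M\to Y$. As $\bp M$ lies in $\lp\K_*(\Y)$, so does $Y$. The composite $\bp M\to M\to\bi M$ factors through a $*$-quasi-isomorphism $Y\to\bi M$, whose cone $I$ belongs to $\K_*(\Y)$. By the octahedral axiom,
\begin{equation}\label{eq:I}
\Cone(M\to\bi M\to I)\in\lp\K_*(\Y).
\end{equation}
If $M\in\W_\Y$, this forces $I=0$, and so $\bp M\to\bi M$ is a link. Since the cone of $\bp M\to M$ lies in $\K(\X)^\perp$, we obtain
\begin{equation}\label{eq:W}
\Cone(M\to\bi M)\in\K(\X)^\perp\qquad\text{for }M\in\W_\Y.
\end{equation}
As $\bi M\in\K_*(\X)^\perp$, this gives $\W_\Y\subseteq\W_\X$. By duality (G1) holds. Then (G2) follows from \eqref{eq:I}, its dual, and Lemma \ref{lem:approx}.

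For (G3), consider the complexes $M$ that receive a map from a complex in $\K(\X)$ with cone in $\K(\X)^\perp$. They form a triangulated subcategory. It contains $\K(\X)^\perp$, all bounded above complexes and, thanks to the links, $\K(\Y)$. If $M\in\K(\W)$ is bounded below, then $\Cone(M\to\bi M)\in\K(\X)^\perp$ by \eqref{eq:W} and Lemma \ref{lem:tot}(2). So the subcategory contains $M$, and hence all of $\K(\W)$. Together with the dual argument this proves (G3).

Conversely, assume (G1)--(G3). Then $\W$ contains both $\X$ and $\Y$. By Lemma \ref{lem:cycle}, the following conditions on a $*$-acyclic complex $N$ with terms in $\W$ are equivalent:
\[N\in\lp\K_*(\Y),\qquad \Ker d_N^0\in\W,\qquad N\in\K_*(\X)^\perp.\]
The complexes satisfying them form a triangulated subcategory $\N$ of $\K(\W)$, whose description is self-dual.

\emph{Step 1: each $M\in\K(\W)$ maps to a complex in $\K(\Y)$ with cone in $\N$.} By (G3) there is a triangle $M\to Y\to N\to M[1]$ with $Y\in\K(\Y)$ and with $N\in\K(\W)$ a $*$-acyclic complex. Let $Z=\Ker d_N^0$, and choose $Z\to I$ as in Lemma \ref{lem:approx}. By Lemma \ref{lem:cycle}(1), this map extends up to homotopy to $v\colon N\to I$, and $\Cone(v)\in\lp\K_*(\Y)$. Hence $\Cone(v)\in\N$. The octahedral axiom for $Y\to N\to I$ gives a triangle
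\[M\to\Cone(Y\to I)[-1]\to\Cone(v)[-1]\to M[1],\]
whose second term lies in $\K(\Y)$.

\emph{Step 2: $\N\subseteq\lp\K(\Y)$.} Let $g\colon N\to Y$ be a map with $N\in\N$ and $Y\in\K(\Y)$. Step 1 gives a map $\Cone(g)\to Y'$ with $Y'\in\K(\Y)$ and cone in $\N$. The composite $Y\to\Cone(g)\to Y'$ has its cone in
\[\N\cap\K(\Y)\subseteq\lp\K_*(\Y)\cap\K_*(\Y)=0.\]
So $Y\to\Cone(g)$ is a split monomorphism, and $g=0$.

Dually, $\N\subseteq\K(\X)^\perp$. Applied to complexes in $\K(\X)$ and $\K(\Y)$, Step 1 and its dual therefore produce the required links.
\end{proof}

\begin{proof}[Proof of Theorem A]
The first assertion is Proposition \ref{prop:canonical} together with Theorem \ref{thm:criterion}.

(1) A Gorenstein pair is linked by Proposition \ref{prop:finite}. For the converse, let $F$ be canonical and let $\Y$ be Krull--Schmidt. Suppose that for each $n\geq1$ some $X_n\in\X$ has coresolution dimension at least $n$. Let $Y_n$ be a minimal complex homotopy equivalent to $\bi X_n\cong FX_n$. Then $Y_n^n\neq0$, for otherwise $Y_n^{<n}$ would be a shorter coresolution.

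The complex $X=\bigoplus_{n\geq1}X_n[n]$ has at most one summand in each degree, so it belongs to $\K(\X)$. For every $r$, the minimal complex $\bigoplus_{n\leq r}Y_n[n]$ is a summand of $FX$ in $\K(\Y)$. Hence $\bigoplus_{n\leq r}Y_n^n$ is a summand of the single object $(FX)^0$ for every $r$. This contradicts the Krull--Schmidt property. The bound on $\Y$ is dual.

(2) A right $\X$-approximation of a coproduct of objects of $\X$ splits, so $\X$ is closed under countable coproducts. Given any complex $M$, put
\[M_n=(\cdots\to M^{n-1}\to\Ker d_M^n\to0).\]
The inclusions $M_n\to M_{n+1}$ lift to maps $\bp M_n\to\bp M_{n+1}$. Their homotopy colimit $X\in\K(\X)$ has a map to $M$ compatible with the maps $\bp M_n\to M$. For fixed $Y\in\Y$ and $j$, the map
\[\Hom_{\K(\A)}(M,Y[j])\to\Hom_{\K(\A)}(\bp M_n,Y[j])\]
is bijective for $n\gg0$. By the Milnor sequence, $X\to M$ is a $*$-quasi-isomorphism. The other half of (G3) is dual.

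(3) The counit and the unit of the adjunctions give (G3). The proof of \eqref{eq:I} used only that the cone of $\bp M\to Y$ lies in $\lp\K(\Y)$, and the unit has this property. Hence (G1) implies (G2), by Lemma \ref{lem:approx} and duality.
\end{proof}

\begin{rem}\label{rem:compare}
(1) Let $N$ be $*$-acyclic. The octahedral axiom for $N^{<0}[-1]\to\Ker d_N^0\to N^{\geq0}$ shows that $N$ is an extension of a bounded above and a bounded below $*$-acyclic complex. So the hypothesis $\K(\X)^\perp=\lp\K(\Y)$ of \cite{HRYY} forces $\K_*(\X)=0=\K_*(\Y)$. Then $\W=\A$, and (G2) holds with contractible $P$ and $I$. That hypothesis excludes even the projective and injective modules over $k[\epsilon]/(\epsilon^2)$, which form a Gorenstein pair.

(2) Condition (G3) cannot be omitted in general. Take the projective and injective objects of $\Lambda\fmod$ for $\Lambda=k[x,y]/(x,y)^2$. In a minimal acyclic complex of projectives the ranks satisfy $a_n=2a_{n+1}$, so they vanish. The dual holds for injectives. Thus (G1) and (G2) hold, but the pair is not Gorenstein.
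\end{rem}

\section{Proof of Theorem B}

The idea is to apply Proposition \ref{prop:finite} in a functor category, where the relevant dimensions are at most two for every balanced pair.

Write $h_M=\Hom_\A(-,M)$ and $h^M=\Hom_\A(M,-)$. An additive functor on $\A$ is \emph{finitely generated} if it is a quotient of a representable functor, and \emph{finitely presented} if it is the cokernel of a map of representable functors. We call it \emph{$*$-exact} if it takes $*$-acyclic complexes to acyclic ones.

\begin{lem}\label{lem:functor}
Let $(\X,\Y)$ be a balanced pair, and $\Phi$ a finitely presented $*$-exact contravariant functor on $\A$. Then there is an exact sequence
\[0\to h_{Y_2}\to h_{Y_1}\to h_{Y_0}\to\Phi\to0\]
with $Y_i\in\Y$. Dually, a finitely presented $*$-exact covariant functor has such a resolution by functors $h^{X_i}$ with $X_i\in\X$.
\end{lem}

\begin{proof}
Take an epimorphism $h_M\to\Phi$, and let $M\to Y_0$ be the first map of a coresolution. By $*$-exactness, $\Phi(Y_0)\to\Phi(M)$ is surjective. By Yoneda's lemma, the epimorphism factors through an epimorphism $h_{Y_0}\to\Phi$.

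The kernel of the latter is $*$-exact, and it is finitely generated by Schanuel's lemma. So the same argument gives an exact sequence $h_{Y_1}\to h_{Y_0}\to\Phi\to0$. Put $Y_2=\Ker(Y_1\to Y_0)$. Then $h_{Y_2}$ is $*$-exact as well, so the identity of $Y_2$ extends along the first map of its coresolution. Hence $Y_2\in\Y$.
\end{proof}

Let $k$ be a commutative artinian ring with Matlis duality $D$. Let $\A$ be essentially small and $k$-linear, with Hom modules of finite length. Since $\A$ is abelian, it is a \emph{dualizing variety} in the sense of \cite{AR} precisely when all the functors $Dh^M$ and $Dh_M$ are finitely presented.

This holds for $\Lambda\fmod$ when $\Lambda$ is an Artin $k$-algebra. Indeed, a minimal projective presentation $P_1\to P_0\to M\to0$ yields the exact sequence
\begin{equation}\label{eq:AR}
0\to h_{\tau M}\to h_{\nu P_1}\to h_{\nu P_0}\to Dh^M\to0,
\end{equation}
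where $\nu$ is the Nakayama functor and $\tau$ the Auslander--Reiten translation. The statement for $Dh_M$ follows by passing to $\Lambda^{\rm op}$.

\begin{proof}[Proof of Theorem B(1)]
Work in the abelian category of $k$-linear functors $\A^{\rm op}\to k\fmod$. There the $h_M$ are projective and the $Dh^M$ are injective. Both $M\mapsto h_M$ and $M\mapsto Dh^M$ are covariant and fully faithful. Put
\[\U=\{h_Y\mid Y\in\Y\}\simeq\Y,\qquad \V=\{Dh^X\mid X\in\X\}\simeq\X.\]
For $X\in\X$ and $Y\in\Y$, the functors $Dh^X$ and $Dh_Y$ are finitely presented and $*$-exact. Apply Lemma \ref{lem:functor} to both, and dualize the second resolution. We get exact sequences
\begin{gather*}
0\to h_{Y_2}\to h_{Y_1}\to h_{Y_0}\to Dh^X\to0,\\
0\to h_Y\to Dh^{X_0}\to Dh^{X_1}\to Dh^{X_2}\to0,
\end{gather*}
with $Y_i\in\Y$ and $X_i\in\X$. Exact complexes lie in $\U^\perp\cap\lp\V$. So $(\U,\V)$ is linked by Proposition \ref{prop:finite}, and $\K(\X)\simeq\K(\Y)$ by Lemma \ref{lem:linked}.

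For the balanced pair $(\A,\A)$ this gives an autoequivalence $\mathbb S$ of $\K(\A)$, with links $h_{\mathbb SM}\to Dh^M$. The exact sequences above are orthogonal, on the respective sides, to all the functors $h_M$ and $Dh^M$. By Lemma \ref{lem:tot}, the links built for $(\X,\Y)$ are therefore also links for $(\A,\A)$. As each end of a link determines the other, $\mathbb S$ restricts to an equivalence $\K(\X)\simeq\K(\Y)$.
\end{proof}

For the remaining cases we reduce a balanced pair to a pair of ordinary projective and injective objects.

\begin{prop}\label{prop:reduction}
Let $\Lambda$ be any ring and $\Sc$ a subcategory of $\Lambda\fmod$. Let $(\X,\Y)$ be a balanced pair in $\Lambda\Mod$ with $\X=\Add\Sc$. Let $\B$ be the category of additive functors from $\Sc^{\rm op}$ to abelian groups. Then there are triangle-equivalences
\[\K(\X)\simeq\K(\Proj\B),\qquad\K(\Y)\simeq\K(\Inj\B).\]
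\end{prop}

\begin{proof}
Put $HM=h_M|_\Sc$. The functor $H$ is left exact and preserves direct sums. By Yoneda's lemma, $\Hom_\Lambda(X,M)\cong\Hom_\B(HX,HM)$ for $X\in\X$, and $H$ identifies $\X$ with $\Proj\B$. This gives the first equivalence.

The complex $H(\bp M)$ is a projective resolution of $HM$. Since the pair is balanced, we get
\begin{equation}\label{eq:ext}
\Hom_\B(HM,HY)\cong\Hom_\Lambda(M,Y),\qquad\Ext^{>0}_\B(HM,HY)=0
\end{equation}
for all modules $M$ and all $Y\in\Y$. Every $B\in\B$ fits into an exact sequence $0\to HM\to HX_1\to HX_0\to B\to0$ with $X_0,X_1\in\X$. Hence $HY$ has injective dimension at most two.

Let $J\in\B$ be injective. The functor $\Phi=\Hom_\B(H-,J)$ on $\Lambda\Mod$ is $*$-exact and restricts to $J$ on $\Sc$. We claim that it is finitely presented. Write $(-)^+=\Hom_{\mathbb Z}(-,\mathbb Q/\mathbb Z)$. Then $J$ is a summand of a product of functors $(h^S)^+|_\Sc$ with $S\in\Sc$. So $\Phi$ is a summand of the corresponding product of functors $(h^S)^+$. A presentation $P_1\to P_0\to S\to0$ by finitely generated projectives shows that $(h^S)^+$ is the cokernel of $(h^{P_1})^+\to(h^{P_0})^+$, and $(h^{P_i})^+$ is represented by $\Hom_\Lambda(P_i,\Lambda)^+$. Products and summands of finitely presented contravariant functors on $\Lambda\Mod$ are finitely presented, which proves the claim.

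Lemma \ref{lem:functor} now gives an exact sequence
\[0\to HY_2\to HY_1\to HY_0\to J\to0\]
with $Y_i\in\Y$. Put $\U=H\Y$ and $\V=\Inj\B$. By \eqref{eq:ext}, we have $\U\simeq\Y$, and every bounded exact complex with terms in $\U$ or $\V$ lies in $\U^\perp\cap\lp\V$. Proposition \ref{prop:finite} with $r=2$ and Lemma \ref{lem:linked} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem B(2) and (3)]
By Proposition \ref{prop:reduction}, it suffices to show that $\K(\Proj\B)\simeq\K(\Inj\B)$.

(2) A functorially finite subcategory $\Sc$ of $\Lambda\fmod$ is a dualizing variety \cite[Theorem 2.3]{ASm}. Thus $\B$ is locally coherent, the injective functors $Dh^S|_\Sc$ are finitely presented, and each finitely presented object embeds into one of them. These functors form a category $\mathcal J\simeq\Sc$.

Let $\mathcal D\subseteq\B$ consist of the objects $E$ with $\Ext^1_\B(B,E)=0$ for all finitely presented $B$. By coherence, $\mathcal D$ is closed under direct limits and cokernels of monomorphisms. Every map from a finitely presented object to an object of $\mathcal D$ factors through $\mathcal J$. So $\mathcal D$ consists of the direct limits of objects of $\mathcal J$. It is a finitely accessible additive category whose finitely presented objects are those of $\mathcal J$; see \cite[Section 4.1]{CB}.

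The pure projective objects of $\mathcal D$ form $\Add\mathcal J\simeq\Proj\B$. Its pure exact sequences are the short exact sequences of $\B$ with terms in $\mathcal D$. Embedding an object of $\mathcal D$ into an injective object of $\B$, we see that the pure injective objects of $\mathcal D$ form $\Inj\B$. By \cite[Theorem 5.4 and Corollaries 5.7, 5.8]{St}, in any finitely accessible additive category the homotopy categories of pure projective and of pure injective objects are both triangle-equivalent to the pure derived category. This gives the result.

(3) Take $\Sc=\add M$. Then $\B$ is the category of right modules over $\Gamma=\End_\Lambda(M)$, which is module-finite over the base ring $R$. Let $E$ be a dualizing complex of $R$, chosen as a bounded complex of injectives. Then $\Hom_R(\Gamma,E)$ is a bounded complex of $\Gamma$-bimodules, injective on each side, with finitely generated cohomology. Its homothety maps are quasi-isomorphisms, by adjunction and biduality over $R$. So it is a dualizing complex for $\Gamma$. By \cite[Theorem 4.8]{IK}, tensoring with such a complex is a triangle-equivalence between the homotopy categories of projective and of injective modules.
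\end{proof}

\section{Proof of Theorem C}

In this final section we construct the two counterexamples. The first is detected by the Euler form, and the second by compact objects.

\begin{proof}[Proof of Theorem C(1)]
Let $k$ be a finite field and $k[\epsilon]$ the algebra of dual numbers. Define a $k$-linear category $\mathcal C$ with object set $\mathbb N\cup\{\infty\}$ by
\[\mathcal C(i,j)=k[\epsilon]\ \text{ if } i\leq j,\qquad\mathcal C(i,j)=k\epsilon\ \text{ if } i>j,\]
with multiplication as composition. Let $\A$ consist of the $k$-linear functors $V\colon\mathcal C\to k\fmod$ for which the map $V(i)\to V(\infty)$ induced by $1$ is invertible for all large $i\in\mathbb N$. This category is closed under kernels and cokernels, so it is abelian. Its Hom sets are finite.

It contains the projective objects $P_i=\mathcal C(i,-)$ for $i\in\mathbb N$, and the injective objects $I_i=D\mathcal C(-,i)$ for $i\in\mathbb N\cup\{\infty\}$. If $V(i)\to V(\infty)$ is invertible for $i\geq n$, then $V$ is a quotient of an object in $\add\{P_0,\dots,P_n\}$, and it embeds into an object in $\add\{I_0,\dots,I_n,I_\infty\}$. So $\A$ has enough projectives and injectives, namely
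\[\X=\add\{P_i\mid i\in\mathbb N\},\qquad\Y=\add\{I_i\mid i\in\mathbb N\cup\{\infty\}\}.\]

We first recognize the bounded complexes. A minimal complex $T$ in $\K(\X)$ is bounded if and only if $\Hom(T,Z)$ and $\Hom(Z,T)$ are finite for all $Z\in\K(\X)$. The ``only if'' part is clear. If $T$ is unbounded to the left, take $Z=\bigoplus_{n\geq0}T^{\leq-n}$. This sum is finite in each degree, so it is also a product. Each projection $T\to T^{\leq-n}$ is nonzero by minimality, so $\Hom(T,Z)$ is infinite. The other side is dual, and the same holds over $\Y$.

A triangle-equivalence $\K(\X)\simeq\K(\Y)$ would therefore restrict to the bounded homotopy categories. Since $k$ is finite, it would preserve dimensions of Hom spaces. It would thus induce an isomorphism of Grothendieck groups that preserves the Euler form $\chi$.

These groups are free on elements $e_i$, indexed by $\mathbb N$ and by $\mathbb N\cup\{\infty\}$ respectively. In both cases $\chi(e_i,e_j)=\dim\mathcal C(j,i)$. For $v=\sum v_ie_i$ and $s=\sum v_i$ we have
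\[\chi(v,v)=s^2+\tfrac12\Big(s^2+\sum v_i^2\Big),\qquad\chi(v,e_j)=s+\sum_{i\geq j}v_i.\]
Hence $\chi(v,v)=1$ exactly when $v=e_i-e_j$ with $i\neq j$. So $\chi(v,w)=0$ for all $w$ with $\chi(w,w)=1$ if and only if $\sum_{i\geq j}v_i$ does not depend on $j$. For the index set $\mathbb N$ this forces $v=0$. For $\mathbb N\cup\{\infty\}$ it holds for $v=e_\infty$. The two forms are not isomorphic.
\end{proof}

The second proof follows Neeman's approach to compact complexes of projective modules \cite{Ne2}.

\begin{proof}[Proof of Theorem C(2)]
Let $k$ be infinite. Regard a $k\langle x,y\rangle$-module $V$ as the representation of the Kronecker quiver with $V$ at both vertices and with arrows $1,x,y$. This is a full embedding into $\Lambda\Mod$. The finite dimensional modules in its image have no nonzero projective summands. As $\Lambda$ is hereditary, they have no nonzero maps to $\Lambda$.

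Define two-dimensional $k\langle x,y\rangle$-modules $M$ and $N_t$, for $t\in k^\times$, by
\[M\colon\ x=\begin{pmatrix}0&1\\0&0\end{pmatrix},\ y=0;\qquad
N_t\colon\ x=\begin{pmatrix}0&0\\0&t\end{pmatrix},\ y=\begin{pmatrix}0&1\\0&0\end{pmatrix}.\]
Then $\End(M)=k[\epsilon]$ with $\epsilon=x$, and $\End(N_t)=k$. The module $N_t$ is generated by an eigenvector of $x$ with eigenvalue $t$. So $\Hom(N_t,M)=0$, and $\Hom(N_t,N_u)=0$ for $u\neq t$. Finally, $\Hom(M,N_t)$ is one-dimensional and is killed by $\epsilon$.

Put $\Sc=\add\{\Lambda,M,N_t\mid t\in k^\times\}$ and $\X=\Add\Sc$. Let $\Y$ consist of the summands of products of copies of $D\Lambda$ and of the modules $\tau S$ with $S\in\Sc$. The sequence \eqref{eq:AR} is exact on all modules. It shows that an acyclic complex $Z$ satisfies $S\perp Z$ if and only if $Z\perp\tau S$. Hence $(\X,\Y)$ is an admissible balanced pair; compare \cite{War}.

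Only finitely many indecomposable objects of $\Sc$ map nontrivially to a given one. So the representable functors have finite length, and the category $\B$ of Proposition \ref{prop:reduction} is locally noetherian. By \cite[Proposition 2.3]{Kr}, the category $\K(\Y)\simeq\K(\Inj\B)$ is compactly generated. We show that $\K(\X)$ is not.

The radical of $\Sc$ is nilpotent. Hence each object of $\X$ is a direct sum of indecomposable objects of $\Sc$, and each complex over $\X$ is homotopy equivalent to a minimal one. Let $C\in\K(\X)$ be compact and minimal. We prove in three steps that $C$ is bounded.

\emph{Step 1: each $C^n$ lies in $\Sc$.} The complex $C^{\leq n}$ lies in the localizing subcategory generated by $\Sc$, whose objects are compact. A map from a compact object to such a localizing subcategory factors through the thick subcategory generated by $\Sc$ \cite[Theorem 4.3.3]{Ne1}. Apply this to $C\to C^{\leq n}$. By minimality, the identity of $C^n$ is the sum of a radical map and a map factoring through $\Sc$. The latter is then invertible.

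\emph{Step 2: there is an $n_0$ with $\Hom_{\K(\X)}(C,S[-n])=0$ for all $S\in\Sc$ and $|n|\geq n_0$.} Otherwise there are nonzero maps $C\to S_n[-n]$ for infinitely many $n$. The complex $\bigoplus S_n[-n]$ is also the product of its summands. So these maps define a map from $C$ to it which factors through no finite subsum, contradicting compactness.

\emph{Step 3: $C^n=0$ for $|n|\gg0$.} By Steps 1 and 2, $\Hom^\bullet(C,\Lambda)$ is a minimal complex of finitely generated projective modules with bounded cohomology. It is bounded, since $\Lambda$ is hereditary. Thus $C^n$ has no nonzero projective summand for $|n|\gg0$.

For $|n|\gg0$, choose $t$ such that $N_t$ does not occur in $C^{n-1}$, $C^n$ or $C^{n+1}$. Since $\epsilon$ kills $\Hom(M,N_t)$, the differentials of $\Hom^\bullet(C,N_t)$ adjacent to $\Hom(C^n,N_t)$ vanish. By Step 2 we get $\Hom(C^n,N_t)=0$, so $M$ does not occur in $C^n$.

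The terms in degrees far from zero are therefore sums of modules $N_t$, and all radical maps between such sums vanish. So $C^n[-n]$ is a summand of $C$ for $|n|\gg0$, and it is zero by Step 2.

Finally, consider the complex
\[T=(\cdots\xrightarrow{\epsilon}M\xrightarrow{\epsilon}M\xrightarrow{\epsilon}\cdots).\]
It is minimal and nonzero, so it is not contractible. The complexes $\Hom(\Lambda,T)$ and $\Hom(M,T)$ are acyclic, and $\Hom(N_t,T)=0$. Thus $T$ is $*$-acyclic, and $C\perp T$ for every bounded $C\in\K(\X)$. In particular this holds for every compact $C$. Hence $\K(\X)$ is not compactly generated, and it is not triangle-equivalent to $\K(\Y)$.
\end{proof}

\end{document}
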